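\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\W}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\begin{document}

\begin{center}
{\Large\bf Translation Scrolls and Syzygies of Curves with a Minimal Pencil}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

A general complex curve $C$ of genus $g=2d-2$ has finitely many pencils $A$ of the minimal degree $d$. For $d\ge5$ the residual bundle $L=K_C\otimes A^{-1}$ embeds $C$ in $\PP^{d-2}$ as a curve of degree $3d-6$. Our purpose is to compute the graded Betti numbers of this embedding. From them we obtain the splitting types of the bundles in the relative canonical resolution of the cover $C\to\PP^1$ given by $A$.

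We write $K_{p,q}(C,L)$ for Koszul cohomology and $b_{p,q}$ for its dimension. Property $(N_i)$ means that $K_{p,q}(C,L)=0$ for $p\le i$ and $q\ge2$. See [Gr] for these notions and [ACGH] for Brill--Noether theory.

For the canonical bundle, the Betti numbers of a general curve are given by Voisin's theorem [V2], [V3]. The bundles $L$ above have $h^1(L)=2$, and for them Farkas proposed the following analogue of the generic Green conjecture ([Fa], \S2):

\medskip
\noindent{\sl If $g$ is even and $g\ge 6i+10$, then on a general curve of genus $g$ the bundle residual to a minimal pencil satisfies $(N_i)$.}
\medskip

He showed that $(N_i)$ fails for $g\le 6i+8$, and checked the conjecture for $g\le24$, in part by computer. The case $i=0$ is contained in the maximal rank theorem [La]. Curves on a general $K3$ surface cannot be used here, since by a result of Mukai and Voisin they fail even $(N_0)$; see [V1], Proposition 3.2.

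The relative canonical resolution, due to Schreyer [Sch] and Casnati and Ekedahl [CE], involves vector bundles $N_1,\dots,N_{d-3}$ on $\PP^1$. One asks whether they are {\it balanced}, that is, whether the degrees of the summands of each $N_i$ differ by at most one. Bujokas and Patel [BP] proved this for a general cover when $g\equiv1\bmod d$. Bopp and Hoff [BH1] decided the question for $N_1$ on a general curve, where it often has a negative answer if the pencil is not minimal. Their computations for $g\le 23$ are described in [BH2].

For $2\le n\le d-1$ set
$$\chi_n=\frac{(n-1)(d-n-1)(d-3n)}{d(d-1)}\binom dn .$$

\begin{theorem}\label{main}
Let $C$ be a general curve of genus $g=2d-2$, $d\ge5$. Let $A\in W^1_d(C)$ be any minimal pencil, and let $L=K_C\otimes A^{-1}$.
\begin{itemize}
\item[a)] $L$ satisfies $(N_i)$ whenever $g\ge 6i+12$.
\item[b)] $K_{p,1}(C,L)=0$ whenever $g\le 6p+2$.
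\item[c)] For $2\le n\le d-1$ and $n\ne d/3$,
$$b_{n-1,1}=\max(\chi_n,0),\qquad b_{n-2,2}=\max(-\chi_n,0).$$
Outside the rows $q=1,2$ the only non-zero Betti numbers are $b_{0,0}=1$ and $b_{d-3,3}=2$. Thus if $3\nmid d$ the whole Betti table is determined, and it is natural: there is at most one non-zero entry for each value of $p+q$.
\item[d)] $N_i$ is balanced for $i+1\ne d/3,\ 2d/3$. Thus if $3\nmid d$ the whole relative canonical resolution is balanced.
\end{itemize}
\end{theorem}

Part a) proves Farkas's conjecture for every pair $(g,i)$ except those on the boundary $g=6i+10$. We do not settle the boundary case, which is the one needed in [Fa] to produce divisors of small slope on $\overline{\mathcal M}_g$. There one pair of equal Betti numbers remains undetermined; see Remark \ref{boundary}.

The proof goes as follows. Let $Y\subset\PP^e$ be the threefold swept out by the planes through the points $t-1$, $t$, $t+1$ of a rational normal curve. In \S2 we use residues to bound the linear syzygies of $Y$ by the sections of a bundle of rank $n-1$ on $\PP^n$. For $e=d$, a linear section of $Y$ of codimension two is a rational nodal degeneration of $(C,L)$, in which every node joins two points at distance $1$. This gives b) in \S3. That curve is the analogue of a curve on a $K3$ surface, and does not give a).

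The main step is the construction in \S4 of a second curve, with $e=d-1$. Half of its nodes join points at distance $1$ and the other half join points at distance $2$. It lies on a hyperplane section of $Y$, and its additional quadrics can be written down. We count the relations among them in \S5. The resulting upper bound for $b_{n-1,1}$ is exactly $\chi_n$, and this forces $b_{n-2,2}=0$. Part d) is deduced in \S6.

Several of the tools have precedents. Translation scrolls of elliptic curves were used by Gross and Popescu [GP] to study equations of abelian surfaces. The tangent developable of a rational normal curve was used for Green's conjecture in [AFPRW]. Computing syzygies on symmetric products goes back to Voisin [V2]; for $\Sym^n\PP^1=\PP^n$ see Raicu and Sam [RS] and Park [Pa]. The bundles of \S2 are finite difference versions of bundles constructed by Faenzi [Fae] for $n=3$ and by Boralevi, Faenzi and Lella [BFL] in general. The divisibility conditions in the proof of Proposition \ref{scroll} are those of the extended Catalan arrangement, studied with discrete integrals by Suyama and Yoshinaga [SY]. No result of these papers is needed below.

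\section{Preliminaries.}

Let $U$ be a vector space and $M$ a graded $\Sym U$-module. Then $K_{p,q}(M,U)$ is the homology of
$$\W^{p+1}U\otimes M_{q-1}\xrightarrow{\ \delta\ }\W^{p}U\otimes M_{q}\xrightarrow{\ \delta\ }\W^{p-1}U\otimes M_{q+1}.$$
For a line bundle $L$ on a curve one takes $U=H^0(L)$ and $M=\bigoplus H^0(L^q)$.

Let $C$, $A$ and $L$ be as in Theorem \ref{main}. By the Brill--Noether theorem, $A$ and $L$ are base-point-free, $h^0(A)=2$ and $h^0(L)=d-1$. By Gieseker's theorem [Gi], the Petri map $H^0(A)\otimes H^0(L)\to H^0(K_C)$ is injective.

\begin{lemma}\label{euler}
\begin{itemize}
\item[(1)] For $q\ne1,2$ the only non-zero Betti numbers of $(C,L)$ are $b_{0,0}=1$ and $b_{d-3,3}=2$.
\item[(2)] Let $c=d-3$ and $2\le n\le d-1$. Then
\begin{equation}\label{chi}
b_{n-1,1}-b_{n-2,2}=-\binom cn+c\binom c{n-1}-2c\binom c{n-2}+2\binom c{n-3}=\chi_n.
\end{equation}
\end{itemize}
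\end{lemma}

\begin{proof}
The row $q=0$ is clear. By Green's duality theorem [Gr], $K_{p,q}(C,L)$ is dual to the group $K_{d-3-p,\,2-q}$ of the module $\bigoplus_j H^0(K_C\otimes L^j)$. This vanishes for $q\ge4$, as $\deg(K_C\otimes L^{-2})<0$. For $q=3$ it is the kernel of
$$\W^jH^0(L)\otimes H^0(A)\to\W^{j-1}H^0(L)\otimes H^0(K_C),\qquad j=d-3-p.$$
For $j\ge1$ this map is injective, because the Petri map is. This proves (1).

By Riemann--Roch, the Hilbert series of $\bigoplus H^0(L^q)$ is $(1+cs+2cs^2+2s^3)/(1-s)^2$. Hence
$$\sum(-1)^pb_{p,q}s^{p+q}=(1-s)^c(1+cs+2cs^2+2s^3).$$
The coefficient of $s^n$ gives the first equality of (2). The second is obtained by expressing each term as a multiple of $\binom dn$.
\end{proof}

We will bound $b_{p,1}$ by specializing to nodal curves.

\begin{lemma}\label{degen}
Let $X$ be an irreducible nodal curve of arithmetic genus $g=2d-2$. Let $A_X$ be a base-point-free line bundle of degree $d$ on $X$ with $h^0(A_X)=2$, and set $L_X=\omega_X\otimes A_X^{-1}$. Then $h^0(L_X)=d-1$, and $b_{p,1}(C,L)\le b_{p,1}(X,L_X)$ for all $p$.
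\end{lemma}

\begin{proof}
The first statement is Riemann--Roch. By deformation theory, every component of the space of stable maps $\overline{\mathcal M}_g(\PP^1,d)$ has dimension at least $2g+2d-2$. Near the map $X\to\PP^1$ given by $A_X$, all source curves are irreducible. A map whose source has $k$ nodes is given by a cover of genus $g-k$ together with $k$ pairs of points, each pair lying in a fibre. Such maps depend on at most $2g+2d-2-k$ parameters. Thus $X\to\PP^1$ is a limit of maps from smooth curves.

Near $X$ in such a family we have $h^0(A)=2$, so $h^0(L)$ and $h^0(L^2)$ are constant and $b_{p,1}$ is upper semicontinuous. The space of smooth covers of degree $d$ and genus $g$, modulo automorphisms of $\PP^1$, is irreducible [Fu] of dimension $3g-3$. The inequalities therefore hold on a dense open subset of it, and the complement of this subset cannot dominate $\mathcal M_g$.
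\end{proof}

We also need the usual lifting of Koszul cycles from a hyperplane section.

\begin{lemma}\label{lift}
Let $M$ be a graded $\Sym U$-module and $0\ne w\in U$. Suppose that multiplication by $w$ is injective on $M_{q+1}$. Then every cycle in $\W^p(U/\CC w)\otimes(M/wM)_q$ is the image of a cycle in $\W^pU\otimes M_q$. In particular,
$$\dim K_{p,q}(M/wM,U/\CC w)\le\dim K_{p,q}(M,U).$$
\end{lemma}

\begin{proof}
Write $U=V\oplus\CC w$, and lift the cycle to $\gamma\in\W^pV\otimes M_q$. Then $\delta\gamma=w\gamma_1$ with $\gamma_1\in\W^{p-1}V\otimes M_q$. From $w\,\delta\gamma_1=0$ we get $\delta\gamma_1=0$. Hence $\gamma-w\wedge\gamma_1$ is a cycle.
\end{proof}

\noindent{\bf Polynomials.}
We denote by $S_a$ the space of polynomials in $t$ of degree at most $a$. For $f\in\CC(t)$ we write $f^\pm(t)=f(t\pm1)$. Note that $f^+=f$ only if $f$ is constant. We identify $\W^pS_a$ and $\Sym^pS_a$ with the skew and the symmetric polynomials in $x_1,\dots,x_p$ of degree at most $a$ in each variable.

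The following bracket will appear in both \S2 and \S5:
$$[a,b]=a^-b^+-a\,b^- .$$
It satisfies
\begin{align}
[a,b]&=b^-b\,b^+\,(\psi^--\psi),\qquad\text{where }\psi=\frac a{b\,b^+},\label{exact}\\
[t^i,t^k]&=(2k-i)\,t^{i+k-1}+\text{lower terms}.\label{lead}
\end{align}

\section{Linear syzygies of the scroll of planes.}

Fix $e\ge4$ and let $U=S_e$. For $f\in\CC(t)$ set
$$\ell_f=f^-\xi_-+f\,\xi_0+f^+\xi_+\in\CC(t)[\xi_-,\xi_0,\xi_+].$$
Let $R$ be the $\CC$-algebra generated by the $\ell_f$ with $f\in U$, graded by the degree in $\xi$. It is a domain with $R_1=U$, and it is the homogeneous coordinate ring of the threefold $Y$ of the introduction. The image in $R_2$ of a quadric $Q(x,y)\in\Sym^2U$ is
$$\ell_Q=\sum_{i,j\in\{-1,0,1\}}Q(t+i,t+j)\,\xi_i\xi_j,$$
where $\xi_{\pm1}=\xi_\pm$. So $\ell_Q=0$ if and only if $Q$ vanishes on the five lines $x-y\in\{0,\pm1,\pm2\}$.

Now let $n\ge2$, and let $\PP^n$ be the space of lines $\CC b\subset S_n$. By \eqref{lead}, $a\mapsto[a,b]$ maps $S_{2n}$ to $S_{3n-2}$. By \eqref{exact}, its kernel is spanned by $bb^+$ for every $b\ne0$. We obtain an exact sequence of vector bundles
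\begin{equation}\label{res}
0\to\OO(-3)\to S_{2n}\otimes\OO(-1)\to S_{3n-2}\otimes\OO\to\EE_n\to0,
\end{equation}
where $\EE_n$ has rank $n-1$ and determinant $\OO(2n-2)$. A section of $\EE_n^\vee(m)$ is a homogeneous polynomial map $P:S_n\to S_{3n-2}^\vee$ of degree $m$ such that $P(b)([a,b])=0$ for all $a\in S_{2n}$ and $b\in S_n$.

\begin{lemma}\label{bundle}
\begin{itemize}
\item[(1)] If $m\le2n-3$, then $H^0(\EE_n^\vee(m))=0$.
\item[(2)] If $m\ge2n-2$, then
$$h^0(\EE_n^\vee(m))=(3n-1)\binom{m+n}n-(2n+1)\binom{m+n+1}n+\binom{m+n+3}n.$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $k=m-2n+2$, so that $\EE_n^\vee(m)\cong(\W^{n-2}\EE_n)(k)$. Let $\FF$ be the quotient of $S_{2n}\otimes\OO$ by $\OO(-2)$. Then $\EE_n$ is the quotient of $S_{3n-2}\otimes\OO$ by $\FF(-1)$. Hence $\EE_n^\vee(m)$ has a left resolution whose $j$-th term is
$$\W^{n-2-j}S_{3n-2}\otimes(\Sym^j\FF)(k-j),\qquad0\le j\le n-2.$$
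There are also exact sequences
$$0\to\Sym^{j-1}S_{2n}\otimes\OO(k-j-2)\to\Sym^jS_{2n}\otimes\OO(k-j)\to(\Sym^j\FF)(k-j)\to0.$$

Suppose $k<0$. For $0\le j\le n-2$ we have $H^j(\OO(k-j))=0$ and $H^{j+1}(\OO(k-j-2))=0$. So the $j$-th term of the resolution has no $H^j$, which proves (1).

Suppose $k\ge0$. Then all the line bundles above have degree at least $-n$, so they have no higher cohomology. The same is then true of $\EE_n^\vee(m)$, and (2) follows by computing its Euler characteristic from the dual of \eqref{res}.
\end{proof}

\begin{proposition}\label{scroll}
For $n\ge2$ there is an injection $K_{n-1,1}(R,U)\to H^0(\EE_n^\vee(e-n-2))$.
\end{proposition}

\begin{proof}
An element of $\W^{n-1}U\otimes U$ is a polynomial $\gamma(x_1;x_2,\dots,x_n)$, skew in $x_2,\dots,x_n$. It is a cycle if and only if
\begin{equation}\label{cycle}
\gamma(x_1;x_2,x_3,\dots,x_n)+\gamma(x_2;x_1,x_3,\dots,x_n)
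\end{equation}
vanishes for $x_1-x_2\in\{0,\pm1,\pm2\}$. In particular a cycle vanishes for $x_1=x_2$. So $\gamma=\Delta\phi_1$, where $\Delta=\prod_{i<j}(x_i-x_j)$. Here $\phi_1$ is symmetric in $x_2,\dots,x_n$ and has degree at most $e-n+1$ in each variable. Let $\phi_i$ be obtained from $\phi_1$ by exchanging $x_1$ and $x_i$. Then \eqref{cycle} equals $\Delta(\phi_1-\phi_2)$, and hence
\begin{equation}\label{catalan}
\phi_i-\phi_j\ \text{ vanishes for }\ x_i-x_j\in\{0,\pm1,\pm2\}.
\end{equation}
(For $x_i=x_j$ this holds by symmetry.) The cycle is a boundary if and only if $\gamma$ is skew in all the variables, that is, if and only if all the $\phi_i$ are equal.

Let $b=\prod_i(t-x_i)$, with the $x_i$ general. For $h\in S_{3n-2}$ define
$$\rho_i(h)=\sum_{k=-1}^1\Res_{t=x_i+k}\frac{h\,dt}{b^-b\,b^+},\qquad P(h)=\sum_{i=1}^n\phi_i\,\rho_i(h).$$
The differential is regular at infinity, so $\sum_i\rho_i(h)=0$. In particular $P=0$ if $\gamma$ is a boundary.

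The function $P(h)$ is symmetric and rational in $x_1,\dots,x_n$, with poles at most along the hyperplanes of \eqref{catalan}. Consider a general point of the hyperplane $x_i-x_j=k$. There $\rho_i(h)$ has at most a simple pole, and $\rho_l(h)$ is regular for $l\ne i,j$. Since
$$P(h)=\sum_{l\ne j}(\phi_l-\phi_j)\rho_l(h),$$
it follows from \eqref{catalan} that $P(h)$ is regular there. Thus $P(h)$ is a symmetric polynomial. As $x_1\to\infty$ we have $\rho_l(h)=O(x_1^{-3})$ for $l\ne1$. The same formula, with $j=1$, then shows that $P(h)$ has degree at most $e-n-2$ in $x_1$. So it is a polynomial of degree at most $e-n-2$ in the coefficients of $b$, and we homogenize it to that degree.

By \eqref{exact}, $\rho_i([a,b])$ is the sum of the residues of $(\psi^--\psi)\,dt$ at $x_i-1$, $x_i$, $x_i+1$. The poles of $\psi$ in $x_i+\mathbf Z$ are among $x_i-1$ and $x_i$, so this sum is zero. Hence $P$ is a section of $\EE_n^\vee(e-n-2)$.

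Finally, take $h=b^-b\,b^+\big((t-x_i)^{-1}-(t-x_j)^{-1}\big)\in S_{3n-2}$. Then $P(h)=\phi_i-\phi_j$. So $P=0$ only if $\gamma$ is a boundary.
\end{proof}

Both of our curves will lie on a hyperplane section of $Y$. The next lemma describes the quadrics containing such a section.

\begin{lemma}\label{hyper}
Let $w\in U$ have degree $e$, with $w$ and $w^+$ coprime, and let $Q\in\Sym^2U$. If $\ell_w$ divides $\ell_Q$ in $\CC(t)[\xi]$, then $\ell_Q=\ell_w\ell_f$ for some $f\in U$.
\end{lemma}

\begin{proof}
The coefficients of the $\xi_i^2$ show that the quotient is $\ell_f$, with $f=Q(t,t)/w$. The coefficient of $\xi_0\xi_+$ shows that $wf^++w^+f$ is a polynomial. At a root of $w$, the function $w^+$ is non-zero and $f^+$ is regular, so $f$ is regular too. Thus $f$ is a polynomial, of degree at most $e$.
\end{proof}

\section{A nodal curve with one translation.}

In this section $e=d$, so $U=S_d$. To a pencil $W=\langle w_1,w_2\rangle\subset U$ we attach the non-zero polynomial
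$$z=w_1w_2^+-w_2w_1^+\in S_{2d-2}.$$
This defines a morphism from the Grassmannian of pencils to the projective space of $S_{2d-2}$. It is linear in the Pl\"ucker coordinates, hence finite. Both spaces have dimension $2d-2$, so it is surjective. We may therefore choose $W$ so that $z$ has $2d-2$ simple roots and is coprime to $z^-$.

The pencil $W$ has no base point on $\PP^1$. Indeed, a finite base point would be a root of both $z$ and $z^-$, and a base point at infinity would force $\deg z\le2d-4$. Let $X'$ be the curve obtained from $\PP^1$ by identifying $y$ with $y+1$ for each root $y$ of $z$. It is nodal of genus $2d-2$. The function $w_2/w_1$ descends to $X'$ and defines a base-point-free line bundle $A'$ of degree $d$.

If $F\in S_d$ gives a section of $A'$, then $w_1F^+-Fw_1^+$ vanishes at all the roots of $z$. So it equals $\lambda z$ for a constant $\lambda$, and $F-\lambda w_2$ is a multiple of $w_1$. Thus $H^0(A')=W$, and Lemma \ref{degen} applies to $X'$ and $L'=\omega_{X'}\otimes A'^{-1}$.

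Set $z_2=w_1^-w_2^+-w_2^-w_1^+$, and for $f\in U$ define
$$v_f=\frac1{z^-z}\det\begin{pmatrix}w_1^-&w_1&w_1^+\\ w_2^-&w_2&w_2^+\\ f^-&f&f^+\end{pmatrix}=\frac{f^-}{z^-}-\frac{z_2\,f}{z^-z}+\frac{f^+}{z}.$$

\begin{lemma}\label{first}
\begin{itemize}
\item[(1)] The map $f\mapsto v_f\,dt$ induces an isomorphism $U/W\to H^0(L')$.
\item[(2)] It induces an injection $(R/WR)_2\to H^0(L'^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $w\in W$. Using $v_w=0$, one finds
$$w\,v_f=\varphi-\varphi^-,\qquad\varphi=\frac{wf^+-w^+f}z.$$
The function $\varphi$ is regular at infinity. So $wv_f\,dt$ is regular away from the points $y$, $y+1$, where it has at most simple poles with opposite residues. It is therefore a section of $\omega_{X'}$. As $W$ generates $A'$, it follows that $v_f\,dt$ is a section of $L'$. If $v_f=0$, then $\varphi$ is constant, and taking $w=w_1$ we get $f\in W$ as above. Both spaces have dimension $d-1$, so (1) follows.

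(2) The function $v_f$ is the value of $\ell_f$ at $\xi=(1/z^-,\,-z_2/(z^-z),\,1/z)$, so the map is well defined. Suppose $Q\in\Sym^2U$ maps to zero. Since $W$ has no base point, $S_{2d}=w_1U+w_2U$. After changing $Q$ by an element of $W\cdot U$ we may thus assume $Q(t,t)=0$. Put $G_1=Q(t,t+1)$ and $G_2=Q(t-1,t+1)$. The vanishing of $Q$ on $X'$ then reads
$$G_2=z_2\Big(\frac{G_1}z+\frac{G_1^-}{z^-}\Big).$$
At a root $y$ of $z$, the function $w_2/w_1$ takes one value at $y$ and $y+1$, and a different value at $y-1$. So $z_2(y)\ne0$, and $z$ divides $G_1$. But $Q$ is symmetric and vanishes on the diagonal, so it is divisible by $(x-y)^2$. Hence $\deg G_1\le2d-4<\deg z$. Thus $G_1=G_2=0$ and $\ell_Q=0$.
\end{proof}

\begin{theorem}\label{linear}
For $n\ge2$ we have $b_{n-1,1}(C,L)\le h^0(\EE_n^\vee(d-n-2))$. In particular, $K_{n-1,1}(C,L)=0$ if $d\le3n-1$.
\end{theorem}

\begin{proof}
By Lemma \ref{first}, $K_{n-1,1}(X',L')=K_{n-1,1}(R/WR,U/W)$. Choose the basis of $W$ so that $w_1$ has degree $d$ and is coprime to $z$. Then $w_1$ and $w_1^+$ are coprime. Multiplication by $w_1$ is injective on $R$. Since $\ell_{w_1}$ and $\ell_{w_2}$ are not proportional over $\CC(t)$, Lemma \ref{hyper} shows that multiplication by $w_2$ is injective on $(R/w_1R)_2$. Two applications of Lemma \ref{lift} give
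$$b_{n-1,1}(X',L')\le\dim K_{n-1,1}(R,U).$$
We conclude by Lemma \ref{degen}, Proposition \ref{scroll} and Lemma \ref{bundle} (1).
\end{proof}

With $p=n-1$, this is part b) of Theorem \ref{main}.

\section{A nodal curve with two translations.}

In this section and the next, $d\ge7$ and $e=d-1$, so $U=S_{d-1}$. We now let
$$z=(t+1)^d-t^d,\qquad w=z+z^-=(t+1)^d-(t-1)^d.$$
Both have degree $e$ and simple roots. The roots of $z$ have real part $-1/2$, and those of $w$ have real part $0$. Consequently $w^+$, $z$, $w$, $z^-$, $w^-$ are pairwise coprime.

Let $X$ be the curve obtained from $\PP^1$ by the identifications
$$y\sim y+1\quad\text{if }z(y)=0,\qquad\qquad y-1\sim y+1\quad\text{if }w(y)=0.$$
It has $2d-2$ nodes. The function $t^d$ descends to $X$, so $A_X=\OO_X(d\cdot\infty)$ is base-point-free. If $F\in S_d$ descends to $X$, then $F^+-F$ is a constant multiple of $z$, so $F\in\langle1,t^d\rangle$. Thus $h^0(A_X)=2$, and Lemma \ref{degen} applies to $X$ and $L_X=\omega_X(-d\cdot\infty)$.

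For $f\in U$ we now define
\begin{equation}\label{v}
v_f=\frac{f^-}{w^-z^-}-\frac f{z^-z}+\frac{f^+}{w^+z}=\varphi-\varphi^-,\qquad\text{where }\varphi=\frac1z\Big(\frac{f^+}{w^+}-\frac fw\Big).
\end{equation}
The two expressions agree because $w=z+z^-$. Let $V=U/\CC w$ and $N=S_{e-6}$. For $h\in N$ set
$$q_h=z^-h^-\,\xi_-\xi_0+z\,h\,\xi_0\xi_++(w^-h+w^+h^-)\,\xi_-\xi_+ .$$

\begin{lemma}\label{second}
\begin{itemize}
\item[(1)] The map $f\mapsto v_f\,dt$ induces an isomorphism $V\to H^0(L_X)$, and a ring homomorphism $R/wR\to\bigoplus H^0(L_X^q)$.
\item[(2)] Let $J$ be the kernel of $(R/wR)_2\to H^0(L_X^2)$. Every element of $J$ is represented by $q_h$ for a unique $h\in N$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The first expression in \eqref{v} shows that $v_f$ has only simple poles, all lying over the nodes. If $w(y)=0$, its residues at $y-1$ and $y+1$ are
$$\frac{f(y)}{w'(y)\,z(y-1)}\qquad\text{and}\qquad\frac{f(y)}{w'(y)\,z(y)}.$$
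These are opposite, since $z(y)+z(y-1)=w(y)=0$. If $z(y)=0$, the second expression shows that the residues at $y$ and $y+1$ are opposite. It also shows that $v_w=0$, and that
\begin{equation}\label{deg}
\deg v_f=\deg f-2e-2\qquad\text{for }0\ne f\in S_{e-1},
\end{equation}
where the degree of a rational function means its order of growth at infinity. So $\deg v_f\le-d-2$, and $v_f\,dt$ is a section of $L_X$. By \eqref{deg} the map is injective on $V$, and both spaces have dimension $d-1$. Finally, $v_f$ is the value of $\ell_f$ at
\begin{equation}\label{point}
\xi=\Big(\frac1{w^-z^-},\,-\frac1{z^-z},\,\frac1{w^+z}\Big),
\end{equation}
and this substitution gives the ring homomorphism.

(2) Let $Q\in\Sym^2U$ be such that $\ell_Q$ vanishes at \eqref{point}. If $w(y)=0$, then at $t=y-1$ only $\xi_+$ has a pole. The coefficient of $\xi_+^2$ must then vanish there, so $Q(y,y)=0$. Hence $Q(t,t)=wf$ with $f\in U$. After subtracting the quadric $w\cdot f$ we may assume $Q(t,t)=0$.

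Put $G_1=2Q(t,t+1)$ and $G_2=2Q(t-1,t+1)$, so that $\ell_Q=G_1^-\xi_-\xi_0+G_1\xi_0\xi_++G_2\xi_-\xi_+$. The vanishing at \eqref{point} reads
$$G_2=w^-\frac{G_1}z+w^+\frac{G_1^-}{z^-}.$$
As $z$ is coprime to $w^-z^-$, we get $G_1=zh$ for a polynomial $h$, and then $\ell_Q=q_h$.

It remains to bound $\deg h$. Take the basis $y_0=w$, $y_j=t^{e-j}$ $(1\le j\le e)$ of $U$, and write $Q=\sum_{i\le j}c_{ij}y_iy_j$. For $i,j\ge1$ the function $v_{y_i}v_{y_j}$ has degree $-2e-4-i-j$ by \eqref{deg}, while $v_{y_0}=0$. So the vanishing of $Q$ on $X$ gives $c_{11}=c_{12}=0$. On the diagonal, $y_iy_j$ has degree $2e-i-j$. So $Q(t,t)=0$ now gives $c_{00}=c_{01}=c_{02}=c_{03}=0$. Thus $Q(x,y)$ has total degree at most $2e-4$. Since it is divisible by $(x-y)^2$, we obtain $\deg G_1\le2e-6$, that is, $h\in N$.

For uniqueness, suppose $q_h=\ell_w\ell_f$. The coefficient of $\xi_0^2$ gives $f=0$, and so $h=0$.
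\end{proof}

We may thus regard $J$ as a subspace of $N$. The linear relations among the $q_h$ are controlled by a module which involves neither $z$ nor $w$. For $h\in N$ set
$$m_h=h^-\xi_--h\,\xi_+ .$$
Let $M\subset\CC(t)[\xi]$ be the $R$-module generated by the $m_h$, graded so that $M_0\cong N$. It is torsion-free. Expanding the products, we see that $\sum_i\ell_{f_i}m_{h_i}=0$ if and only if
\begin{equation}\label{three}
\sum f_ih_i=0,\qquad\sum f_i^+h_i=0,\qquad\sum f_i^+h_i^-=\sum f_i^-h_i .
\end{equation}

\begin{lemma}\label{relations}
Let $f_i\in U$ and $h_i\in N$. If $\ell_w$ divides $\sum\ell_{f_i}q_{h_i}$ in $\CC(t)[\xi]$, then $\sum\ell_{f_i}m_{h_i}=\ell_wm_h$ for some $h\in N$.
\end{lemma}

\begin{proof}
Let $\alpha=\sum f_ih_i$ and $\beta=\sum f_i^+h_i$. Setting $\xi_-=0$, we find that $w\xi_0+w^+\xi_+$ divides $z\,\xi_0\xi_+(\alpha\xi_0+\beta\xi_+)$. Hence $\alpha w^+=\beta w$. Since $w$ and $w^+$ are coprime, $\alpha=wh$ and $\beta=w^+h$ for a polynomial $h$. It lies in $N$ because $\deg w=e$.

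Add the pair $(-w,h)$ to the pairs $(f_i,h_i)$. The hypothesis still holds, and now $\alpha=\beta=0$. We must show that the new sum $\sum\ell_{f_i}m_{h_i}$ is zero. With $\gamma_-=\sum f_i^-h_i$ and $\gamma_+=\sum f_i^+h_i^-$, we have
$$\sum\ell_{f_i}q_{h_i}=\xi_-\xi_+\big(w^-\gamma_-\,\xi_-+(z\gamma_-+z^-\gamma_+)\,\xi_0+w^+\gamma_+\,\xi_+\big).$$
The last factor must be a multiple of $\ell_w$, so $\gamma_-=\gamma_+$. Thus all three equations \eqref{three} hold.
\end{proof}

For $p\ge0$ define
$$Z_p=\ker\big(\delta:\W^pU\otimes M_0\to\W^{p-1}U\otimes M_1\big).$$

\begin{proposition}\label{sum}
$b_{p+1,1}(X,L_X)\le\dim K_{p+1,1}(R,U)+\dim Z_p$.
\end{proposition}

\begin{proof}
Let $\gamma\in\W^{p+1}V\otimes V$ be a Koszul cycle for $X$. Its differential in the Koszul complex of $R/wR$ lies in $\W^pV\otimes J$. This gives an exact sequence
$$0\to K_{p+1,1}(R/wR,V)\to K_{p+1,1}(X,L_X)\xrightarrow{\ \delta\ }\W^pV\otimes J\subset\W^pV\otimes N.$$
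By Lemma \ref{lift}, the first term has dimension at most $\dim K_{p+1,1}(R,U)$. Now $\delta\delta\gamma=0$ in $\W^{p-1}V\otimes(R/wR)_3$. Applying Lemma \ref{relations} to each coefficient, we see that $\delta\gamma\in\W^pV\otimes M_0$ is a cycle in the Koszul complex of $M/wM$. By Lemma \ref{lift} again, it lies in the image of $Z_p$.
\end{proof}

\section{Property $(N_p)$.}

To compute $Z_p$ we need one more fact about the bracket. By \eqref{lead}, it maps $S_\nu\otimes S_\mu$ to $S_{\nu+\mu-1}$.

\begin{lemma}\label{steiner}
Let $0\le m\le\nu-1$ and $2\mu\ge\nu+2$. Let $P:S_\mu\to S_{\nu+\mu-1}^\vee$ be a homogeneous polynomial map of degree $m$ such that $P(b)([a,b])=0$ for all $a\in S_\nu$ and $b\in S_\mu$. Then $P=0$.
\end{lemma}

\begin{proof}
We use induction on $\mu+\nu$, and distinguish two cases.

{\it $2\mu-\nu=2$ or $3$:} Here $\mu\ge2$. Let $\Omega\subset\PP^\mu$ be the open set where $\deg b\ge\mu-1$; its complement has codimension two. If $\deg b=\mu$, then by \eqref{lead} the brackets $[t^i,b]$ with $i=2\mu-2,\,2\mu-1$ have degrees $3\mu-3$ and $3\mu-2$. If $\deg b=\mu-1$, the same is true with $i=2\mu-1,\,2\mu$. Since $\nu+\mu-1\ge3\mu-4$, the map
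$$S_{\nu+\mu-1}\otimes\OO\to\EE_\mu$$
is therefore surjective on $\Omega$. Its kernel is a subbundle of rank $\nu+1$. For $\deg b=\mu$ the map $a\mapsto[a,b]$ is injective on $S_\nu$, because $\nu<2\mu$, so the fibre of the kernel is $[S_\nu,b]$. Thus $P$ kills the kernel, and defines a section of $\EE_\mu^\vee(m)$ on $\Omega$. This section extends to $\PP^\mu$. As $m\le\nu-1\le2\mu-3$, it is zero by Lemma \ref{bundle} (1).

{\it $2\mu-\nu\ge4$:} Let $\bar P(b)$ be the restriction of $P(b)$ to $S_{\nu+\mu-2}$, and let $b_\mu$ be the coefficient of $t^\mu$ in $b$. By the case $(\nu,\mu-1)$ of the lemma, $\bar P$ vanishes on the hyperplane $b_\mu=0$. If $m=0$, this gives $\bar P=0$. Otherwise $\bar P=b_\mu P'$, where $P'$ has degree $m-1$ and satisfies the hypotheses for $(\nu-1,\mu)$, so again $\bar P=0$. Hence $P(b)$ vanishes on $S_{\nu+\mu-2}$. It also vanishes on $[t^\nu,b]$, whose coefficient of $t^{\nu+\mu-1}$ is $(2\mu-\nu)b_\mu$. So $P(b)=0$ whenever $b_\mu\ne0$, and $P=0$.
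\end{proof}

\begin{proposition}\label{Z}
If $e\ge3p+6$, then
$$\dim Z_p=(e-2p-5)\binom{e-1}p-(2e-3p-7)\binom{e-2}{p-1}.$$
\end{proposition}

\begin{proof}
For $p=0$ this says $\dim N=e-5$, so let $p\ge1$. An element of $\W^pU\otimes N$ is a polynomial $\Phi(x_1,\dots,x_p;t)$, skew in the $x_i$, of degree at most $e$ in each $x_i$ and at most $e-6$ in $t$. Write $x'=(x_2,\dots,x_p)$. By \eqref{three}, $\Phi$ lies in $Z_p$ if and only if
$$\Phi(t,x';t)=0,\qquad\Phi(t+1,x';t)=0,\qquad\Phi(t+1,x';t-1)=\Phi(t-1,x';t).$$
The first two conditions say that
$$\Phi=\prod_{i<j}(x_i-x_j)\prod_i(x_i-t)(x_i-t-1)\cdot\Psi,$$
where $\Psi\in S_\nu\otimes\Sym^pS_\mu$, with $\nu=e-2p-6$ and $\mu=e-p-1$. The product in front of $\Psi$ takes the same non-zero value at $(t+1,x';t-1)$ and at $(t-1,x';t)$. So the third condition becomes $\Psi(t+1,x';t-1)=\Psi(t-1,x';t)$. In other words, $Z_p$ is isomorphic to the kernel of
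$$S_\nu\otimes\Sym^pS_\mu\to S_{\nu+\mu-1}\otimes\Sym^{p-1}S_\mu,\qquad a\otimes b^p\mapsto[a,b]\otimes b^{p-1}.$$

A linear form on the target which kills the image is a map $P$ as in Lemma \ref{steiner}, with $m=p-1$. We have $\nu\ge p$ by hypothesis, and $2\mu-\nu=e+4$. So $P=0$, and the map is surjective. Its kernel has dimension
$$(\nu+1)\binom{\mu+p}p-(\nu+\mu)\binom{\mu+p-1}{p-1},$$
as claimed.
\end{proof}

\begin{theorem}\label{Np}
If $d\ge3p+7$, then $K_{p,2}(C,L)=0$.
\end{theorem}

\begin{proof}
Let $n=p+2$, so that $e=d-1\ge3n$. By Lemma \ref{degen} and Propositions \ref{sum} and \ref{scroll},
$$b_{n-1,1}(C,L)\le h^0(\EE_n^\vee(e-n-2))+\dim Z_{n-2}.$$
Lemma \ref{bundle} (2) and Proposition \ref{Z} both apply. Put $c=d-3=e-2$ and $B_j=\binom c{n-j}$. Expanding by Pascal's rule, they give
\begin{align*}
h^0(\EE_n^\vee(e-n-2))&=(n-1)B_0+(2-2n)B_1+3B_2+B_3,\\
\dim Z_{n-2}&=(c+1-2n)B_2+(n-c-2)B_3.
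\end{align*}
By \eqref{chi}, the sum of these two numbers minus $\chi_n$ is
$$nB_0+(2-2n-c)B_1+(3c+4-2n)B_2+(n-c-3)B_3.$$
This is zero, in view of the relations
$$nB_0=(c-n+1)B_1,\quad(n-1)B_1=(c-n+2)B_2,\quad(n-2)B_2=(c-n+3)B_3.$$
Hence $b_{n-1,1}\le\chi_n$, and Lemma \ref{euler} (2) gives $b_{n-2,2}=0$.
\end{proof}

The condition $g\ge6i+12$ means $d\ge3i+7$. So Theorem \ref{Np} and Lemma \ref{euler} (1) give part a) of Theorem \ref{main}. For part c), we have $b_{n-2,2}=0$ when $3n<d$ by Theorem \ref{Np}, and $b_{n-1,1}=0$ when $3n>d$ by Theorem \ref{linear}. The other numbers are then given by Lemma \ref{euler}.

\section{The relative canonical resolution.}

Let $\pi:C\to\PP^1$ be the map given by $A$, and write $\pi_*\OO_C=\OO\oplus E^\vee$. The bundle $E$ has rank $d-1$ and degree $g+d-1$. We recall the following facts from [CE], Theorem 2.1, and [DP], \S2.3 and \S4.2.

The relative dualizing sheaf embeds $C$ in $\PP(E)$. The sheaf $\OO_C$ has a resolution on $\PP(E)$ which restricts to the minimal free resolution on each fibre. For $1\le i\le d-3$ its $i$-th term is the pull-back of a bundle $N_i$ on $\PP^1$, twisted by $\OO_{\PP(E)}(-i-1)$. The bundle $N_i$ is the homology of
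$$\W^{i+1}E\to\W^iE\otimes E\to\W^{i-1}E\otimes\pi_*\omega_\pi^2 .$$
One has $N_{d-2-i}\cong N_i^\vee\otimes\det E$, and
$$\rk N_i=\frac{i(d-2-i)}{d-1}\binom d{i+1},\qquad\deg N_i=(d-2-i)(g+d-1)\binom{d-2}{i-1}.$$

\begin{theorem}\label{balanced}
Let $2\le n\le d-2$ and $n\ne d/3,\ 2d/3$. Then $N_{n-1}$ is balanced. Its summands have degrees $3n-k$ and $3n-k-1$, where $k=\lfloor3n/d\rfloor$.
\end{theorem}

\begin{proof}
The injectivity of the Petri map and the base-point-free pencil trick give $H^1(A^2)=0$, so $h^0(A^2)=3$. Hence $H^0(E^\vee(2))=0$. As $\deg E=3(d-1)$, we get $E\cong H^0(L)\otimes\OO(3)$.

Set $\MM_n=N_{n-1}(-3n)$. Since $\omega_\pi=L\otimes A^3$, the bundle $\MM_n$ is the kernel of
$$\frac{\W^{n-1}H^0(L)\otimes H^0(L)}{\W^nH^0(L)}\otimes\OO\longrightarrow\W^{n-2}H^0(L)\otimes\pi_*L^2 .$$
So its summands have degree at most $0$, and $H^0(\MM_n)=K_{n-1,1}(C,L)$. The formulas above show that $\MM_n$ has slope $-3n/d$, that $\chi(\MM_n)=\chi_n$, and that $\MM_{d-n}\cong\MM_n^\vee(-3)$.

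If $n<d/3$, then $h^0(\MM_n)=\chi_n$ by Theorem \ref{main} c). Thus $H^1(\MM_n)=0$, and the summands have degree $0$ or $-1$. By duality, they have degree $-2$ or $-3$ if $n>2d/3$. If $d/3<n<2d/3$, then neither $\MM_n$ nor $\MM_{d-n}$ has a section, by Theorem \ref{linear}. So the summands have degree $-1$ or $-2$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}\label{boundary}
Suppose $g=6i+10$, so that $d=3n$ with $n=i+2$. The only Betti numbers we have not determined are $b_{i+1,1}=b_{i,2}$. They vanish if and only if the two remaining bundles $N_{n-1}$ and $N_{2n-1}$ are balanced, and by [Fa] they do vanish for $i\le2$. For arbitrary $i$, Theorem \ref{linear} and Lemma \ref{bundle} (2) give
$$b_{i+1,1}\le\binom{3i+5}i .$$
For the curve $X$ of \S4, the term $K_{i+1,1}(R,U)$ in Proposition \ref{sum} is zero in this case. However, $Z_i\ne0$ for $i\ge1$, since it contains the element with $\Psi=1$. To prove the boundary case with this curve one would have to show that no non-zero cycle for $M/wM$ comes from a syzygy of $X$. We do not know whether this is true.
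\end{remark}

\section*{References}

\begin{itemize}
\item[{[ACGH]}] Arbarello, E., Cornalba, M., Griffiths, P., Harris, J., {\it Geometry of algebraic curves, Vol.\ I}, Springer-Verlag 1985.
\item[{[AFPRW]}] Aprodu, M., Farkas, G., Papadima, \c S., Raicu, C., Weyman, J., ``Koszul modules and Green's conjecture,'' {\it Invent. Math.} {\bf 218}, (2019), 657--720.
\item[{[BH1]}] Bopp, C., Hoff, M., ``Resolutions of general canonical curves on rational normal scrolls,'' {\tt arXiv:1505.07235}.
\item[{[BH2]}] Bopp, C., Hoff, M., ``The relative canonical resolution: Macaulay2-package, experiments and conjectures,'' {\it J. Softw. Algebra Geom.} {\bf 11}, (2021), 15--24.
\item[{[BFL]}] Boralevi, A., Faenzi, D., Lella, P., ``A construction of equivariant bundles on the space of symmetric forms,'' {\it Rev. Mat. Iberoam.} {\bf 38}, (2022).
\item[{[BP]}] Bujokas, G., Patel, A., ``Invariants of a general branched cover of $\PP^1$,'' {\tt arXiv:1504.03756}.
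\item[{[CE]}] Casnati, G., Ekedahl, T., ``Covers of algebraic varieties I,'' {\it J. Algebraic Geom.} {\bf 5}, (1996), 439--460.
\item[{[DP]}] Deopurkar, A., Patel, A., ``Syzygy divisors on Hurwitz spaces,'' {\it Contemp. Math.} {\bf 703}, (2018), 209--222.
\item[{[Fae]}] Faenzi, D., ``Homogeneous instanton bundles on $\PP^3$ for the action of $SL(2)$,'' {\it J. Geom. Phys.} {\bf 57}, (2007).
\item[{[Fa]}] Farkas, G., ``Syzygies of curves and the effective cone of $\overline{\mathcal M}_g$,'' {\it Duke Math. J.} {\bf 135}, (2006), 53--98.
\item[{[Fu]}] Fulton, W., ``Hurwitz schemes and irreducibility of moduli of algebraic curves,'' {\it Ann. of Math.} {\bf 90}, (1969), 542--575.
\item[{[Gi]}] Gieseker, D., ``Stable curves and special divisors: Petri's conjecture,'' {\it Invent. Math.} {\bf 66}, (1982), 251--275.
\item[{[Gr]}] Green, M., ``Koszul cohomology and the geometry of projective varieties,'' {\it J. Differential Geom.} {\bf 19}, (1984), 125--171.
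\item[{[GP]}] Gross, M., Popescu, S., ``Equations of $(1,d)$-polarized abelian surfaces,'' {\it Math. Ann.} {\bf 310}, (1998), 333--377.
\item[{[La]}] Larson, E., ``The maximal rank conjecture,'' {\tt arXiv:1711.04906}.
\item[{[Pa]}] Park, J., ``Syzygies of tangent developable surfaces and K3 carpets via secant varieties,'' {\tt arXiv:2212.07584}.
\item[{[RS]}] Raicu, C., Sam, S., ``Hermite reciprocity and Schwarzenberger bundles,'' {\tt arXiv:2106.04495}.
\item[{[Sch]}] Schreyer, F.-O., ``Syzygies of canonical curves and special linear series,'' {\it Math. Ann.} {\bf 275}, (1986), 105--137.
\item[{[SY]}] Suyama, D., Yoshinaga, M., ``The primitive derivation and discrete integrals,'' {\it SIGMA} {\bf 17}, (2021).
\item[{[V1]}] Voisin, C., ``Sur l'application de Wahl des courbes satisfaisant la condition de Brill--Noether--Petri,'' {\it Acta Math.} {\bf 168}, (1992), 249--272.
\item[{[V2]}] Voisin, C., ``Green's generic syzygy conjecture for curves of even genus lying on a $K3$ surface,'' {\it J. Eur. Math. Soc.} {\bf 4}, (2002), 363--404.
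\item[{[V3]}] Voisin, C., ``Green's canonical syzygy conjecture for generic curves of odd genus,'' {\it Compositio Math.} {\bf 141}, (2005), 1163--1190.
\end{itemize}

\end{document}
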